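# Carathéodory extension for ordered monoids: exact criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Belle showed that the Carathéodory extension of a $[0,\infty]$-valued premeasure is a right Kan extension. We replace $[0,\infty]$ by an ordered monoid. Under continuity assumptions alone, the Kan extension exists and every premeasure extends to the free $\sigma$-completion of its domain. We then determine exactly when Carathéodory's theorem holds in three classes: cancellative monoids, a class of lattice-ordered monoids, and extended positive cones of von Neumann algebras. The first criterion solves the measure extension problem for all monotone $\sigma$-complete ordered abelian groups and effect algebras, whereas Wright's solution covers vector lattices. We also prove that every spectral resolution on a monotone $\sigma$-complete effect algebra comes from an observable.

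## 1. Introduction

### Setting

A **$\sigma$-monoid** is a partially ordered commutative monoid $M$ in which $0$ is least, addition is monotone, and increasing sequences have suprema satisfying $a+\sup x_n=\sup(a+x_n)$. A series is the supremum of its finite subsums, so series can be rearranged and regrouped freely.

We call $M$ **naturally ordered** if $a\le b$ implies $b=a+c$ for some $c$. A set is **filtered** if it is nonempty and directed downwards. We use three classes of $\sigma$-monoids, each containing $[0,\infty]$.

* $M$ is **inf-continuous** if every filtered $D\subseteq M$ has an infimum and $a+\bigwedge D=\bigwedge(a+D)$.
* $M$ is **cancellative** if it is naturally ordered, has a largest element $\infty$, and $a+b=a+c\ne\infty$ implies $b=c$. Elements other than $\infty$ are **finite**. Examples are $V^+\cup\{\infty\}$ for a monotone $\sigma$-complete partially ordered abelian group $V$, and $\mathbb E\cup\{\infty\}$ for a monotone $\sigma$-complete effect algebra $\mathbb E$, with undefined sums set to $\infty$.
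* $M$ is a **scale** if it is a naturally ordered complete lattice, addition distributes over nonempty joins and meets, and $a\wedge\bigvee_n x_n=\bigvee_n(a\wedge x_n)$ for all sequences. Examples are complete MV-algebras, complete Boolean algebras with $+=\vee$, and $C(K,[0,\infty])$ for $K$ compact Hausdorff and extremally disconnected.

A **content** on a Boolean algebra is a finitely additive map into $M$ sending $0$ to $0$. A **premeasure** on an algebra $\mathcal B$ of subsets of $X$ is a content that is additive on countable disjoint unions lying in $\mathcal B$. We say that $M$ has the **extension property** if every $M$-valued premeasure, on every $\mathcal B$, extends to a measure on $\sigma(\mathcal B)$.

Following [VB], the **right extension** $\operatorname{Ran}\rho$ is the largest measure $\mu$ on $\sigma(\mathcal B)$ with $\mu|_{\mathcal B}\le\rho$. When it exists, it extends $\rho$ if and only if some measure does.

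### Previous results

The main theorem of Van Belle [VB, Theorems 7.3 and 7.4] says that, for $M=[0,\infty]$, $\operatorname{Ran}\rho$ exists and extends $\rho$.

The best exact criterion I know is Wright's [W1]. For a Dedekind $\sigma$-complete vector lattice $V$, all $V^+$-valued premeasures extend if and only if $V$ is weakly $\sigma$-distributive. This holds if and only if all $V^+$-valued Baire measures on compact spaces are regular. Sufficiency goes back to Matthes; see Fremlin [F].

Sufficient conditions are known for partially ordered groups (Volauf [Vo]), ordered semigroups (Riečanová–Rosová [RR]) and MV-algebras (Riečan [R]). Teixeira [T] recently gave general sufficient conditions for convergence groups, recovering Volauf's theorem. He also treats non-positive measures and non-Boolean domains, which we do not.

Extension over the Stone space goes back to Wright for ordered vector spaces [W1, W2]. Real-valued point-free extension theorems appear in [KP, L].

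Whether spectral resolutions determine observables has been settled class by class for monotone $\sigma$-complete effect algebras. Known cases include those with the Riesz decomposition property [DK] and representable ones [D1]. This is the *observable existence property* of [D2]; see the list in [DL, §8].

### New results

Let $S$ be the Stone space of $\mathcal B$, let $\hat B$ be the clopen set corresponding to $B$, and put $\mathrm{Ba}(S)=\sigma(\mathrm{Clop}\,S)$. Taking preimages under the canonical map $X\to S$ gives a surjective $\sigma$-homomorphism $\mathrm{Ba}(S)\to\sigma(\mathcal B)$. Let $J$ be its kernel, and let $J_0$ be the $\sigma$-ideal generated by the compact $G_\delta$ sets in $J$.

We call $\mathrm{Ba}(S)/J_0$ the **free $\sigma$-completion** of $\mathcal B$. It is the Boolean $\sigma$-algebra freely generated by $\mathcal B$, subject to preserving the countable unions that lie in $\mathcal B$.

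**Theorem 1.** *Let $\rho$ be a premeasure on $\mathcal B$ with values in a $\sigma$-monoid $M$.*

1. *If $M$ is inf-continuous or is a complete lattice, then $\operatorname{Ran}\rho$ exists.*
2. *If $M$ is inf-continuous, or if $M$ is cancellative and $\rho(X)$ is finite, then $\rho$ extends to a measure on the free $\sigma$-completion.*
3. *For fixed $\mathcal B$, all premeasures with values in all inf-continuous monoids extend to $\sigma(\mathcal B)$ if and only if $J=J_0$.*

**Theorem 2.** *Let $\mathbb E$ be any monotone $\sigma$-complete effect algebra. Let $(x_t)_{t\in\mathbb R}$ be a spectral resolution in $\mathbb E$: an increasing family with $\bigwedge x_t=0$, $\bigvee x_t=1$ and $x_t=\bigvee_{s<t}x_s$. Then there is a unique $\mathbb E$-valued Borel measure $x$ on $\mathbb R$ with $x((-\infty,t))=x_t$.*

Proposition 10 proves this in every dimension, finite or infinite.

A **flow** in a cancellative monoid is a family $(v_s)_{s\in\mathbb N^{<\mathbb N}}$ of finite elements with $v_s=\sum_n v_{s^\frown n}$. For $\varphi\in\mathbb N^{\mathbb N}$ put
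$$v^\varphi=\bigwedge_k\ \sum\{v_s: s\in\mathbb N^k,\ s_i\le\varphi(i)\text{ for all }i<k\}.$$
The sums decrease with $k$, and the infimum exists by §2.

**Theorem 3.** *For a cancellative $\sigma$-monoid $M$, the following are equivalent.*

* *(a) $M$ has the extension property.*
* *(b) Every finite $M$-valued premeasure on the algebra generated by the rational intervals $[a,b)$ of $\mathbb Q\cap[0,1)$ extends to a measure.*
* *(c) Every flow with $v_\emptyset\neq0$ has $v^\varphi\ne0$ for some $\varphi$.*

*In that case $\operatorname{Ran}\rho$ always exists and extends $\rho$.*

Thus one countable algebra on a countable set decides the whole problem. No lattice, interpolation or separability assumption is made. Example 11 shows that Wright's regularity criterion becomes false outside vector lattices.

Consider the following laws, for all sequences of filtered sets $D_n\subseteq M$, with $\varphi$ ranging over $\prod_n D_n$:
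$$\text{(W)}\quad\bigwedge_\varphi\bigvee_n\varphi(n)=\bigvee_n\bigwedge D_n,\qquad\qquad
\text{(S)}\quad\bigwedge_\varphi\sum_n\varphi(n)=\sum_n\bigwedge D_n .$$
In both, $\ge$ is automatic. For complete Boolean algebras, (W) is weak $(\sigma,\infty)$-distributivity.

**Theorem 4.** *For a scale $M$, the following are equivalent.*

* *(a) $M$ has the extension property.*
* *(b) (W) holds for filtered sets of idempotents.*
* *(c) (W) holds.*
* *(d) (S) holds.*

*In that case $\operatorname{Ran}\rho$ extends $\rho$ and is given by the outer measure formula.*

So the extension property of a scale depends only on its order.

**Theorem 5.** *Haagerup's extended positive cone $\widehat{\mathcal N}_+$ of a von Neumann algebra $\mathcal N$ has the extension property if and only if $\mathcal N$ is finite. In that case $\operatorname{Ran}\rho$ exists and extends $\rho$.*

Theorems 4 and 5 each contain the main theorem of [VB] as the case $M=[0,\infty]$. Section 8 also determines exactly when the left extension of [VB] exists. I do not claim a single criterion covering all $\sigma$-monoids.

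## 2. Preliminaries

Contents are monotone. Suppose $M$ is cancellative and $b$ is finite. Then $x\mapsto b-x$ is a well-defined order-reversing involution of $[0,b]$. Hence decreasing sequences of finite elements have infima, and finite measures are continuous along decreasing as well as increasing sequences of sets.

By the monotone class theorem, an inequality between two finite measures therefore passes from $\mathcal B$ to $\sigma(\mathcal B)$. In particular, finite extensions are unique.

We use two classical results.

**Loomis–Sikorski** [Si, §29]. If $C$ is a Boolean $\sigma$-algebra with Stone space $T$, the identification $\mathrm{Clop}\,T=C$ extends to a $\sigma$-homomorphism $\mathrm{Ba}(T)\to C$. By Stone duality, every Boolean homomorphism $\mathrm{Clop}\,S\to C$ therefore extends to a $\sigma$-homomorphism $\mathrm{Ba}(S)\to C$.

**Lusin–Souslin** [K, 13.7 and 15.1]. Every Borel subset of $2^{\mathbb N}$ is the image of a closed subset of $\mathbb N^{\mathbb N}$ under a continuous injection. Such an injection maps Borel sets to Borel sets.

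## 3. The right extension

Write $\Sigma=\sigma(\mathcal B)$. For a monotone $f:\Sigma\to M$ with $f(\emptyset)=0$, let $\operatorname{Spl}f$ be the set of $A\in\Sigma$ such that
$$f(E)=f(E\cap A)+f(E\setminus A)\quad\text{for all }E\in\Sigma.$$
The following is Carathéodory's splitting argument, which needs no subtraction.

**Lemma 6.** *$\operatorname{Spl}f$ is an algebra. For disjoint $A_n\in\operatorname{Spl}f$ with union $A$, the function*
$$f'(E)=f(E\setminus A)+\sum_nf(E\cap A_n)$$
*satisfies $f'\le f$. If $f'=f$ for every such sequence, then $\operatorname{Spl}f$ is a $\sigma$-algebra on which $f$ is a measure. This holds in particular when $f$ is countably subadditive.*

*Proof.* Closure under complements is clear. For $A,A'\in\operatorname{Spl}f$,
$$f(E)=f(E\cap A\cap A')+f((E\cap A)\setminus A')+f(E\setminus A),$$
and the last two terms sum to $f(E\setminus(A\cap A'))$. So $\operatorname{Spl}f$ is an algebra.

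Repeated splitting and monotonicity give $f(E)\ge f(E\setminus A)+\sum_{n<N}f(E\cap A_n)$ for all $N$, so $f'\le f$. If $f'=f$, evaluating at $E\cap A$ gives $f(E\cap A)=\sum_n f(E\cap A_n)$. This yields both countable additivity and $A\in\operatorname{Spl}f$. ∎

**Proof of Theorem 1(1).** Let $\mathcal M$ be the set of measures on $\Sigma$ that are at most $\rho$ on $\mathcal B$.

Suppose first that $M$ is a complete lattice. Consider the monotone, countably subadditive functions $\Sigma\to M$ that are at most $\rho$ on $\mathcal B$. Their pointwise supremum $\theta$ is again such a function. For $B\in\mathcal B$, so is $E\mapsto\theta(E\cap B)+\theta(E\setminus B)$. This function is therefore at most $\theta$, and it equals $\theta$ by subadditivity. Thus $\mathcal B\subseteq\operatorname{Spl}\theta$. By Lemma 6, $\theta$ is a measure, so it is the largest member of $\mathcal M$.

Now suppose that $M$ is inf-continuous. Let $\mathcal F$ be the set of monotone $f:\Sigma\to M$ that dominate every member of $\mathcal M$ and satisfy $f|_{\mathcal B}\le\rho$ and $\mathcal B\subseteq\operatorname{Spl}f$. By inf-continuity, $\mathcal F$ contains
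$$E\mapsto\bigwedge\{\rho(B):E\subseteq B\in\mathcal B\}.$$
Write $g\preceq f$ if $g\le f$ and $\operatorname{Spl}g\supseteq\operatorname{Spl}f$. Splitting identities pass to filtered infima, so the pointwise infimum of a nonempty $\preceq$-chain is a lower bound for it in $\mathcal F$. By Zorn's lemma, $\mathcal F$ has a minimal element $f$.

Each $f'$ in Lemma 6 is monotone, dominates $\mathcal M$, and is split by every set that splits $f$. Hence $f'\in\mathcal F$ and $f'\preceq f$, so $f'=f$. By Lemma 6, $f$ is a measure on $\Sigma$, and it is the largest member of $\mathcal M$. ∎

**Lemma 7.** *Suppose filtered subsets of $M$ have infima and (S) holds. Then $\operatorname{Ran}\rho$ exists, extends $\rho$, and equals*
$$\rho^*(E)=\bigwedge\Big\{\sum_n\rho(B_n): B_n\in\mathcal B\text{ disjoint},\ E\subseteq\bigcup_nB_n\Big\}.$$

*Proof.* For $U=\bigsqcup_n B_n$ with $B_n\in\mathcal B$, put $\rho(U)=\sum_n\rho(B_n)$. If $U\subseteq\bigsqcup_k B'_k$, then
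$$\sum_n\rho(B_n)=\sum_k\sum_n\rho(B_n\cap B_k')\le\sum_k\rho(B_k').$$
So $\rho(U)$ is well defined and monotone. It is countably subadditive, by disjointification, and $\rho(U)=\rho(U\cap B)+\rho(U\setminus B)$ for $B\in\mathcal B$.

The sets $U$ are closed under finite intersections, so the infimum defining $\rho^*$ is filtered. By (S), $\rho^*$ is countably subadditive. The identity above gives $\rho^*(E)\ge\rho^*(E\cap B)+\rho^*(E\setminus B)$. By Lemma 6, $\rho^*$ is a measure on $\Sigma$. It agrees with $\rho$ on $\mathcal B$ and dominates every member of $\mathcal M$. ∎

## 4. Extension to the free σ-completion

For a content $c$ on a Boolean algebra $A$ and a disjoint sequence $P=(p_n)$ in $A$, put
$$c_P(a)=\sum_n c(a\wedge p_n).$$
Then $c_P$ is a content, $c_P\le c$, $(c+d)_P=c_P+d_P$, and $(c_P)_Q=(c_Q)_P$. We say that $c$ **respects** $P$ if $c_P=c$.

In the next two statements, assume that *$M$ is inf-continuous, or $M$ is cancellative and $c(1)$ is finite*. The key step is to subtract $c_Q$ from $c$ without losing any respected sequence.

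**Lemma 8.** *For each disjoint sequence $Q=(b_n)$ there is a content $r$ such that $c_Q+r=c$ and $r(b_n)=0$ for all $n$, and such that both $c_Q$ and $r$ respect every sequence respected by $c$.*

*Proof.* If $c$ respects $P$, then so does $c_Q$. Consequently
$$c_Q+r=c\quad\Longrightarrow\quad c_Q+r_P=c.\tag{1}$$
In the cancellative case take $r=c-c_Q$. Cancellation shows that $r$ is a content, that $r(b_n)=0$, and, by (1), that $r_P=r$.

In the inf-continuous case put
$$s_N(a)=\sum_{n<N}c(a\wedge b_n),\qquad t_N(a)=c\Big(a\setminus\bigvee_{n<N}b_n\Big),\qquad r_0=\bigwedge_Nt_N .$$
Then $r_0$ is a content vanishing on each $b_n$. Since $c=s_N+t_N$, we have $s_N+r_0\le c\le c_Q+t_N$. Taking the supremum on the left and the infimum on the right gives $c_Q+r_0=c$.

The contents $r\le r_0$ with $c_Q+r=c$ are closed under infima of nonempty chains. Choose a minimal one. Since $r_P\le r$, (1) gives $r_P=r$ for every $P$ respected by $c$. ∎

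**Proposition 9.** *The content $c$ extends to a measure $m$ on the Baire sets of the Stone space $S$ of $A$, with $m(S\setminus\bigcup_n\hat p_n)=0$ for every sequence $(p_n)$ respected by $c$.*

*Proof.* An *enlargement* of $(A,c)$ is a Boolean algebra $A'\supseteq A$ together with a content $c'$ that extends $c$ and respects every sequence respected by $c$. Enlargement is transitive. The union of a chain of enlargements enlarges each member, because $c_P(a)=c(a)$ is checked one element $a$ at a time.

Call a disjoint sequence $Q=(b_n)$ *settled* if there is an element $u$ such that $c(b_n\setminus u)=0$ for all $n$ and $c$ respects $(\neg u,\ b_0\wedge u,\ b_1\wedge u,\dots)$. Settled sequences stay settled in enlargements.

Any given $Q$ can be settled in an enlargement. Take $r$ from Lemma 8, embed $A$ diagonally in $A\times A$, and put
$$c'(a,a')=c_Q(a)+r(a'),\qquad u=(1,0).$$
By Lemma 8 this is an enlargement, and $c'(b_n\setminus u)=r(b_n)=0$. The required sequence is respected because $r(a')+\sum_nc_Q(a\wedge b_n)=c'(a,a')$.

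By transfinite recursion, one enlargement settles all disjoint sequences of $A$. Repeat this $\omega_1$ times, taking unions at limit stages. Every sequence in the final union appears at an earlier stage. We obtain an enlargement $(A^*,c^*)$ in which every disjoint sequence is settled.

Let $C$ be the quotient of $A^*$ by the ideal $\{a:c^*(a)=0\}$. The content $c^*$ descends to $C$. A disjoint sequence in $C$ lifts to a disjoint sequence $(b_n)$ in $A^*$, settled by some $u$. Then $[u]\ge[b_n]$ for all $n$, and
$$c^*(a\wedge u)=\sum_nc^*(a\wedge b_n)\qquad(a\in A^*).$$
So any element of $C$ disjoint from every $[b_n]$ is disjoint from $[u]$. Thus $[u]=\bigvee_n[b_n]$ and $c^*(u)=\sum_n c^*(b_n)$. Hence $C$ is a Boolean $\sigma$-algebra and $c^*$ is a measure on it. In the same way, $\bigvee_n[p_n]=1$ for every sequence $(p_n)$ respected by $c$.

By Loomis–Sikorski, $A\to C$ extends to a $\sigma$-homomorphism $h:\mathrm{Ba}(S)\to C$. Take $m=c^*\circ h$. ∎

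**Proof of Theorem 1(2).** A compact $G_\delta$ set in $J$ has the form $S\setminus\bigcup_n\hat B_n$, where the sets $B_n\in\mathcal B$ partition $X$. A premeasure respects every such partition. So the measure of Proposition 9 vanishes on $J_0$ and descends to the quotient. ∎

**Proof of Theorem 1(3).** If $J=J_0$, apply part (2).

Conversely, let $M$ be the Boolean completion of $\mathrm{Ba}(S)/J_0$, with $+=\vee$. It is inf-continuous. The canonical map $h:\mathrm{Ba}(S)\to M$ is a $\sigma$-homomorphism with kernel $J_0$. By the definition of $J_0$, $\rho(B)=h(\hat B)$ is a premeasure. An extension of $\rho$ to $\sigma(\mathcal B)$ gives a Baire measure $m$ that vanishes on $J$ and agrees with $h$ on clopen sets.

Suppose $m$ and $h$ agree on sets $E_n$ and on their complements, and let $E=\bigcup_n E_n$. Then $m(E)=\bigvee_n m(E_n)=h(E)$, and
$$m(S\setminus E)\le\bigwedge_n h(S\setminus E_n)=h(S\setminus E).$$
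Equality follows from $m(E)\vee m(S\setminus E)=1$. Hence $m=h$ on all Baire sets, and $J\subseteq J_0$. ∎

**Proposition 10.** *Let $M$ be cancellative, and let $I$ be any set. Let $\rho$ be a finite content on the algebra of subsets of $X=\mathbb R^I$ generated by the sets $H_{i,t}=\{x:x_i<t\}$. Suppose that, for all $i$ and $t$,*
$$\rho(H_{i,t})=\sup_k\rho(H_{i,t-1/k}),\qquad \inf_k\rho(H_{i,-k})=0,\qquad \sup_k\rho(H_{i,k})=\rho(X).$$
*Then $\rho$ extends uniquely to a measure on the product $\sigma$-algebra.*

*Proof.* Take $m$ from Proposition 9. By the hypotheses and cancellation, the sets
$$Z_{i,t}=\hat H_{i,t}\setminus\bigcup_k\hat H_{i,t-1/k},\qquad Z_{i,-\infty}=\bigcap_k\hat H_{i,-k},\qquad Z_{i,\infty}=S\setminus\bigcup_k\hat H_{i,k}$$
are null. It suffices to show that every $E\in J$ is null.

Choose countable sets $I_0\subseteq I$ and $T\subseteq\mathbb R$ such that $E$ lies in the $\sigma$-algebra generated by the $\hat H_{i,t}$ with $(i,t)\in I_0\times T$. Let $Z$ be the union of the $Z_{i,t}$ with $i\in I_0$ and $t\in T\cup\{\pm\infty\}$. Then $Z$ is null.

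Let $p\in S\setminus Z$. For $i\in I_0$, the number $x_i=\inf\{t\in\mathbb R:p\in\hat H_{i,t}\}$ is real. Set the other coordinates of $x$ to $0$. For $(i,t)\in I_0\times T$, we have $p\in\hat H_{i,t}$ if and only if $x_i<t$. So $E$ does not separate $p$ from the image of $x$ in $S$. Since $E\in J$, it follows that $p\notin E$. Hence $E\subseteq Z$. Uniqueness was noted in §2. ∎

**Proof of Theorem 2.** Put $x_{-\infty}=0$ and $x_\infty=1$, and assign $x_t-x_s$ to $[s,t)\cap\mathbb R$. These values are additive under subdivision and sum to $1$ over any finite partition of $\mathbb R$ into such intervals. They therefore define an $\mathbb E$-valued content. Apply Proposition 10 with $M=\mathbb E\cup\{\infty\}$. ∎

## 5. Cancellative monoids: proof of Theorem 3

The passage through the Stone space follows Wright [W1]. The link between weak distributivity and compact sets is also familiar from forcing [Z]. The implication (a)⇒(b) is trivial.

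**(b)⇒(c).** The set $\mathbb Q\cap[0,1)$ is order isomorphic to the dyadic rationals in $[0,1)$. We may therefore identify it with the set $D\subseteq2^{\mathbb N}$ of eventually zero sequences. Its interval algebra becomes $\{C\cap D:C\text{ clopen}\}$.

Let $v$ be a flow with $v^\varphi=0$ for every $\varphi$. For $s\in\mathbb N^k$, let $\bar s$ be the binary word $0^{s_0}1\cdots0^{s_{k-1}}1$. Every binary word is uniquely of the form $\bar s0^n$. On cylinders define
$$c([\bar s0^n])=\sum_{j\ge n}v_{s^\frown j}.$$
The two halves of this cylinder are $[\bar s0^{n+1}]$ and $[\overline{s^\frown n}]$. By the flow equation, $c$ defines a content on the clopen sets. Extend it to a Borel measure $m$ by Proposition 9.

The map $x\mapsto0^{x_0}10^{x_1}1\cdots$ is a homeomorphism $\mathbb N^{\mathbb N}\to2^{\mathbb N}\setminus D$. A compact set $K$ disjoint from $D$ therefore lies in the image of $\{x:x\le\varphi\}$ for some $\varphi$. For each $k$, it is covered by the cylinders $[\bar s]$ with $s\in\mathbb N^k$ and $s\le\varphi|_k$. Hence $m(K)\le v^\varphi=0$.

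Since $D$ is dense, $\rho(C\cap D)=c(C)$ is a well-defined content. Suppose $C\cap D=\bigsqcup_n(C_n\cap D)$. Then the $C_n$ are disjoint subsets of $C$, and $C\setminus\bigcup_n C_n$ is compact and misses $D$. It is therefore null, so $\rho$ is a premeasure.

By (b), $\rho$ extends to a measure $\mu$ on $D$. Each point of $D$ has the form $\bar s00\cdots$, and its mass is at most $\bigwedge_n\sum_{j\ge n}v_{s^\frown j}$. This infimum is $0$ by cancellation. As $D$ is countable, $v_\emptyset=\mu(D)=0$.

**(c)⇒(a), finite case.** Let $\rho$ be finite, and let $m$ be its Baire extension vanishing on $J_0$. We show that each $E\in J$ is null.

The set $E$ depends on countably many clopen sets. So $E=\pi^{-1}(E_0)$ for a continuous $\pi:S\to2^{\mathbb N}$ and a Borel set $E_0$. Choose a closed $F\subseteq\mathbb N^{\mathbb N}$ and a continuous bijection $g:F\to E_0$. By Lusin–Souslin,
$$\lambda(Z)=m\big(\pi^{-1}(g(Z\cap F))\big)$$
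is a finite Borel measure on $\mathbb N^{\mathbb N}$. Its values $v_s$ on cylinders form a flow with $v_\emptyset=m(E)$.

Continuity from above gives $v^\varphi=\lambda(K_\varphi)$, where $K_\varphi=\{x:x\le\varphi\}$ is compact. The set $\pi^{-1}(g(K_\varphi\cap F))$ is a compact $G_\delta$ contained in $E$, so it lies in $J_0$. Thus every $v^\varphi$ is $0$, and (c) gives $m(E)=0$. Hence $m$ descends to $\sigma(\mathcal B)$.

**General case.** For $B\in\mathcal B$ with $\rho(B)$ finite, let $\mu_B$ be the extension of $\rho(\,\cdot\cap B)$. By uniqueness, $\mu_B(A\cap B')=\mu_{B\cap B'}(A)$ for $B'\in\mathcal B$.

If $A\in\sigma(\mathcal B)$ is covered by disjoint sets $B_n\in\mathcal B$ of finite premeasure, put $\mu(A)=\sum_n\mu_{B_n}(A)$. Two such covers give the same value, namely $\sum_{n,k}\mu_{B_n\cap B'_k}(A)$. The sets with such a cover form a $\sigma$-ideal. Put $\mu=\infty$ outside it. Then $\mu$ is a measure extending $\rho$.

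If $\nu$ is a measure with $\nu|_{\mathcal B}\le\rho$, then $\nu(\,\cdot\cap B)\le\mu_B$ by §2. Hence $\nu\le\mu$, and $\mu=\operatorname{Ran}\rho$. ∎

**Example 11 (extension without regularity).** Let $V$ be the vector space of pairs $(f,c)$, where $f$ is a bounded real Borel function on $2^{\mathbb N}$ and $c\in\mathbb R$. Declare $(f,c)\ge0$ if $f\ge0$ everywhere and $f+c\ge0$ outside a meagre set.

In a bounded increasing sequence, $f_n$ converges pointwise and $f_n+c_n$ converges on a comeagre set. So $c_n$ converges, and the coordinatewise limit is the supremum. Thus $V$ is monotone $\sigma$-complete.

Suppose a flow $(f_s,c_s)$ has all $v^\varphi=0$. Condition (c) holds in $[0,\infty]$, by the classical extension theorem. Applying it at each point gives $f_s=0$. Then $(c_s)$ is a nonnegative real flow, so it vanishes too. By Theorem 3, $V^+\cup\{\infty\}$ has the extension property.

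However, the Baire measure $m(A)=(1_A,0)$ is not regular. Every compact subset $K$ of $E=2^{\mathbb N}\setminus D$ is nowhere dense, so $m(K)\le(1,-1)$. But $m(E)\not\le(1,-1)$, because $E$ is comeagre.

## 6. Scales: proof of Theorem 4

Let $x\ominus y$ be the least $z$ with $x\le y+z$. It exists because addition preserves nonempty meets. We need three facts:
$$y+(x\ominus y)=x\vee y,\tag{2}$$
$$x\vee\bigwedge_i y_i=\bigwedge_i(x\vee y_i),\tag{3}$$
$$x+y\le2x\vee2y.\tag{4}$$

For (2), the left side dominates $x$ and $y$. Conversely, $x\vee y=y+z$ for some $z$, and necessarily $z\ge x\ominus y$.

For (3), put $y=\bigwedge_i y_i$. Then $x\vee y=\bigwedge_i(y_i+(x\ominus y))\ge\bigwedge_i(x\vee y_i)$, and the reverse inequality is trivial.

For (4), consider $(x\wedge y)+(x\vee y)$. Distributing over the meet shows that it is at least $x+y$. Distributing over the join shows that it is at most $2x\vee2y$.

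Let $I=\{e:e+e=e\}$. For $e\in I$, natural order gives $(x\vee e)+e=x\vee e$, so $x+e=x\vee e$. By distributivity of addition, $I$ is closed under all joins and meets in $M$.

**Lemma 12.** *There are idempotents $g(x,y)$, increasing in $x$, such that $x\le y\vee g(x,y)$ and $y\wedge g(x,y)\le x$.*

*Proof.* Put $z=x\ominus y$ and $g=\bigvee_kkz$. Then $g$ is idempotent and $x\le y+g=y\vee g$.

Let $a=x\wedge y$. Distributivity gives $x\ominus a=z$, so $a+z=x$ by (2). We claim that $y\wedge(a+kz)=a$ for all $k$. This is clear for $k=0$. If it holds for $k$, then
$$y\wedge(a+(k+1)z)\le(y+z)\wedge(a+kz+z)=a+z=x,$$
which proves it for $k+1$. Hence $y\wedge g=\bigvee_k(y\wedge kz)\le x$. ∎

**(a)⇒(b).** Let $E_n\subseteq I$ be filtered, and put $f=\bigwedge_\varphi\bigvee_n\varphi(n)$. We must show that $f\le\bigvee_n\bigwedge E_n$. Replacing $E_n$ by $f\wedge E_n$, we may assume that
$$\bigvee_n\varphi(n)=f\quad\text{for every }\varphi\in\prod_nE_n.\tag{5}$$

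Let $L=\{e\in I:e\le f\}$, a bounded distributive lattice. Let $Y$ be the Stone space of its Boolean envelope. There is a lattice embedding $e\mapsto\hat e$ of $L$ into $\mathrm{Clop}\,Y$, with $\hat0=\emptyset$ and $\hat f=Y$. Every clopen set is a finite union of sets $\hat a\setminus\hat b$.

We have $\hat a\setminus\hat b\subseteq\hat e$ if and only if $a\le b\vee e$. By (3), each clopen set $C$ therefore has a least $\gamma(C)\in L$ with $C\subseteq\widehat{\gamma(C)}$. Put $F_n=\bigcap_{e\in E_n}\hat e$. For clopen sets $C$ and $C_k$, we claim that
$$C\cap\bigcup_nF_n\subseteq\bigcup_kC_k\quad\Longrightarrow\quad\gamma(C)\le\bigvee_k\gamma(C_k).\tag{6}$$
Let $u=\bigvee_k\gamma(C_k)$. The compact set $C\setminus\hat u$ misses $F_n$, so it misses $\hat e_n$ for some $e_n\in E_n$. If $\hat a\setminus\hat b\subseteq C$, then $a\wedge e_n\le b\vee u$ for every $n$. By (5), $a=\bigvee_n(a\wedge e_n)\le b\vee u$. Thus $C\subseteq\hat u$, which proves (6).

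The sets $F_n$ need not be Baire sets, so we add a coordinate that makes copies of them measurable. Choose pairwise disjoint countable dense sets $Q_n\subseteq2^{\mathbb N}$, and put
$$X=\bigcup_n(F_n\times Q_n)\subseteq Y\times2^{\mathbb N}.$$
Let $\mathcal B$ consist of the traces on $X$ of clopen sets $W\subseteq Y\times2^{\mathbb N}$. The projection $\operatorname{pr}W\subseteq Y$ is clopen.

Suppose $W\cap X\subseteq\bigcup_kW_k$, with all $W_k$ clopen. If $y\in F_n\cap\operatorname{pr}W$, the fibre of $W$ over $y$ is open and nonempty, so it meets $Q_n$. Thus $y\in\bigcup_k\operatorname{pr}W_k$. By (6),
$$\gamma(\operatorname{pr}W)\le\bigvee_k\gamma(\operatorname{pr}W_k).$$
It follows that $\rho(W\cap X)=\gamma(\operatorname{pr}W)$ is well defined, monotone and countably subadditive. Since sums of idempotents are joins, $\rho$ is a premeasure, with $\rho(X)=f$.

Let $\mu$ extend $\rho$. For $q\in Q_n$, the set $F_n\times\{q\}=X\cap(Y\times\{q\})$ belongs to $\sigma(\mathcal B)$. It lies in $\hat e\times2^{\mathbb N}$ for every $e\in E_n$, so its measure is at most $\bigwedge E_n$. These countably many sets partition $X$. Hence $f=\mu(X)\le\bigvee_n\bigwedge E_n$.

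**(b)⇒(c).** Let $D_n$ be filtered, and put
$$w=\bigvee_n\bigwedge D_n\ \le\ b=\bigwedge_\varphi\bigvee_n\varphi(n).$$
The retraction $\pi(x)=(x\wedge b)\vee w$ onto $[w,b]$ preserves nonempty meets and joins of sequences. Replacing $D_n$ by $\pi(D_n)$, we may assume that $D_n\subseteq[w,b]$, that $\bigwedge D_n=w$, and that $\bigvee_n\varphi(n)=b$ for every $\varphi$.

Fix $y\in[w,b]$. The sets $E_n=\{g(d,y):d\in D_n\}$ are filtered subsets of $I$. Put $G=\bigvee_n\bigwedge E_n\in I$. By Lemma 12, $b\le y\vee\bigvee_n\psi(n)$ for every $\psi\in\prod_n E_n$. Hence $b\le y\vee G$, by (3) and (b). Also $y\wedge\bigwedge E_n\le\bigwedge D_n=w$, so $y\wedge G\le w$.

Thus every $y\in[w,b]$ has a complement in $[w,b]$ that belongs to $\pi(I)$. Complements in a distributive lattice are unique. Applying this to the complement of $y$ shows that $y\in\pi(I)$. So $\pi(I)=[w,b]$.

Now let
$$E_n'=\{e\in I:\pi(e)\ge d\text{ for some }d\in D_n\}.$$
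These sets are filtered, and $\pi(E_n')\supseteq D_n$. Therefore $\pi(\bigwedge E_n')=w$, while $\pi(\bigvee_n\psi(n))=b$ for every $\psi\in\prod_n E_n'$. Applying $\pi$ to (W) for the $E'_n$ gives $b=w$.

**(c)⇒(d).** We use a doubling argument in the spirit of Fremlin [F]. Index from $n=1$. Induction on (4) gives
$$\sum_nr_n\le\bigvee_n2^nr_n$$
for every sequence $(r_n)$.

Put $a_n=\bigwedge D_n$ and $w=\sum_n a_n$. For $d\in D_n$ put $r_n(d)=d\ominus a_n$. Then $a_n+r_n(d)=d$, so $\bigwedge_d(w+r_n(d))=w$. Since $D_n$ is filtered, induction on $k$ gives
$$\bigwedge_d\big(w+(k+1)r_n(d)\big)=\bigwedge_{d,d'}\big(w+kr_n(d)+r_n(d')\big)=w .$$
Thus each filtered set $\{w+2^nr_n(d):d\in D_n\}$ has infimum $w$. For every $\varphi$,
$$\sum_n\varphi(n)=w+\sum_nr_n(\varphi(n))\le\bigvee_n\big(w+2^nr_n(\varphi(n))\big).$$
By (W), the infimum of the right side over $\varphi$ is $w$. This proves (S).

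**(d)⇒(a)** and the final assertion follow from Lemma 7. ∎

**Remarks.** The countable distributive law in the definition of a scale cannot be dropped. The monoid $\ell^\infty_+\cup\{\infty\}$ satisfies the other axioms and has the extension property, by Theorem 3. But (W) fails for $D_n=\{n1_{[i,\infty)}:i\in\mathbb N\}$.

Allowing infinite function values also changes Wright's criterion. For extremally disconnected $K$, his theorem says that $C(K)^+$-valued premeasures extend exactly when $\mathrm{Clop}\,K$ is weakly $\sigma$-distributive. By Theorem 4, $C(K,[0,\infty])$-valued premeasures extend exactly when it is weakly $(\sigma,\infty)$-distributive. Under CH, Namba's algebra has the first property and not the second [J, Chapter 28].

## 7. Extended positive cones: proof of Theorem 5

Let $\mathcal N$ act on a Hilbert space $H$. We use the following standard description [H, §1; Sm].

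The cone $\widehat{\mathcal N}_+$ consists of the lower semicontinuous (equivalently, closed) quadratic forms $h:H\to[0,\infty]$ invariant under the unitaries of $\mathcal N'$. Order, sums and increasing suprema are pointwise. Write $1$ also for the form $\|\xi\|^2$. The map $h\mapsto r_h=(1+h)^{-1}$ is an order anti-isomorphism onto $\{r\in\mathcal N:0\le r\le1\}$, and
$$(1+h)(\xi)=\min\{\|\eta\|^2:r_h^{1/2}\eta=\xi\},\qquad\min\emptyset=\infty.$$
In particular, filtered infima exist. We also use Douglas's lemma: if $aa^*\le bb^*$, then $a=bk$ for some contraction $k$.

**Finite algebras.** We prove (S), so that Lemma 7 applies. A finite von Neumann algebra is a product of algebras with faithful normal tracial states, and its cone is the product of their cones. So assume that $\mathcal N$ has such a trace $\tau$.

*Claim.* Let $D$ be filtered with infimum $h$, and let $\varepsilon>0$. There are $d\in D$ and a projection $p\in\mathcal N$ with $\tau(p)<\varepsilon$ such that $1+d\le(1+\varepsilon)(1+h)$ on $\ker p$.

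Let $r=r_h$, with support projection $s$. Since $r_d\uparrow r$, we can write $r_d=r^{1/2}c_dr^{1/2}$ with $c_d\in\mathcal N$ and $0\le c_d\uparrow s$. Let $e\le s$ be the spectral projection of $c_d$ for $[(1+\varepsilon)^{-1},1]$. Since
$$s-c_d\ge\frac{\varepsilon}{1+\varepsilon}(s-e),$$
we can choose $d$ with $\tau(s-e)<\varepsilon$. We have $r^{1/2}er^{1/2}\le(1+\varepsilon)r_d$. By Douglas's lemma,
$$(1+d)(r^{1/2}\eta)\le(1+\varepsilon)\|\eta\|^2=(1+\varepsilon)(1+h)(r^{1/2}\eta)\qquad(\eta\in eH).\tag{7}$$

Let $q\le s$ be the range projection of $r^{1/2}e$. Let $e'\ge e$ be the projection onto $\{\eta\in sH:r^{1/2}\eta\in qH\}$. Both belong to $\mathcal N$. As $r^{1/2}$ is injective on $sH$, polar decomposition gives $\tau(e')\le\tau(q)=\tau(e)$. Hence $e'=e$.

Take $p=s-q$, so that $\tau(p)<\varepsilon$. If $p\xi=0$ and $h(\xi)<\infty$, then $\xi=r^{1/2}\eta\in qH$ for some $\eta\in sH$. Thus $\eta\in eH$, and (7) proves the claim.

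Now let $D_n$, $n\ge1$, be filtered. Put $w=\sum_n\bigwedge D_n$ and $b=\bigwedge_\varphi\sum_n\varphi(n)$. Apply the claim to $D_n$ with $2^{-n}\varepsilon$, and let $p_\varepsilon$ be the join of the resulting projections. Then $\tau(p_\varepsilon)\le\varepsilon$, and
$$b(\xi)\le(1+\varepsilon)w(\xi)+\varepsilon\|\xi\|^2\qquad(\xi\in\ker p_\varepsilon).$$
The projections $P_k=\bigvee_{j\ge k}p_{2^{-j}}$ decrease, $\tau(P_k)\to0$, and $b\le w$ on $\ker P_k$.

Let $f_k$ be the kernel projection of $P_kr_w^{1/2}$. Then $\tau(1-f_k)\le\tau(P_k)$, so $f_k\uparrow1$. If $w(\xi)<\infty$, write $\xi=r_w^{1/2}\eta$ with $\|\eta\|^2=(1+w)(\xi)$. The vectors $\xi_k=r_w^{1/2}f_k\eta$ lie in $\ker P_k$, converge to $\xi$, and satisfy
$$(1+b)(\xi_k)\le(1+w)(\xi_k)\le\|\eta\|^2.$$
Lower semicontinuity gives $b(\xi)\le w(\xi)$. This proves (S).

**Algebras that are not finite.** We adapt the familiar example of closed forms decreasing to a nonclosable form; compare [Sm]. There are partial isometries $u_1,u_2,\ldots\in\mathcal N$ with a common nonzero initial projection and orthogonal ranges. Put
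$$t(\xi)=\sum_kk^2\|u_k^*\xi\|^2,\qquad c(\xi)=\Big\|\sum_ku_k^*\xi\Big\|^2\quad\text{when }t(\xi)<\infty .$$
By Cauchy–Schwarz, $c\le2t$.

For $n\ge0$, let $t_n=2^{-n}t+c$ on the domain of $t$, and $t_n=\infty$ elsewhere. Its form norm is equivalent to that of $t$, so $t_n$ is closed. It is invariant under the unitaries of $\mathcal N'$, so $t_n\in\widehat{\mathcal N}_+$.

On the clopen subsets of the one-point compactification $\mathbb N\cup\{*\}$, define a content by
$$\rho(\{n\})=2^{-n-1}t,\qquad\rho(\{n,n+1,\dots\}\cup\{*\})=t_n.$$
By compactness it is a premeasure. An extension $\mu$ would satisfy $t_0=t+\mu(\{*\})$. Hence $\mu(\{*\})$ would agree with $c$ on the domain of $t$.

Take a unit vector $\eta$ in the common initial space. The vectors
$$\zeta_m=u_1\eta-\frac1m\sum_{k=2}^{m+1}u_k\eta$$
converge to $u_1\eta$. But $c(\zeta_m)=0$ and $c(u_1\eta)=1$. This contradicts the lower semicontinuity of $\mu(\{*\})$. ∎

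The domain of this counterexample is the clopen algebra of a Stone space. So Theorem 1(2) does not hold for arbitrary $\sigma$-monoids.

## 8. The left extension

Return to $M=[0,\infty]$. The **left extension** $\operatorname{Lan}\rho$ of [VB] is the least measure $\mu$ on $\sigma(\mathcal B)$ with $\mu|_{\mathcal B}\ge\rho$. Van Belle shows by example that it need not exist. Put
$$\rho_*(E)=\sup\{\rho(B):B\in\mathcal B,\ B\subseteq E\}.$$

**Proposition 13.** *$\operatorname{Lan}\rho$ exists if and only if $\rho_*$ is a measure on $\sigma(\mathcal B)$, and then the two are equal. For finite $\rho$, this holds if and only if $\rho_*(E)+\rho_*(X\setminus E)=\rho(X)$ for all $E\in\sigma(\mathcal B)$.*

*Proof.* Every measure with $\mu|_{\mathcal B}\ge\rho$ dominates $\rho_*$. For $E\in\sigma(\mathcal B)$, define
$$\nu_E(A)=\begin{cases}\sup\{\rho^*(A\cap B):B\in\mathcal B,\ B\subseteq E\},&A\subseteq E,\\ \infty,&A\not\subseteq E.\end{cases}$$
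Directed suprema of measures are measures, so $\nu_E$ is a measure. It dominates $\rho$ on $\mathcal B$, and $\nu_E(E)=\rho_*(E)$. Thus $\rho_*$ is the pointwise infimum of the measures in question, which proves the first assertion.

The identity in the second assertion is clearly necessary. If it holds and $\rho$ is finite, then $\rho_*\le\rho^*$ and the additivity of $\rho^*$ force $\rho_*=\rho^*$. ∎

For length on the interval algebra of $[0,1)$, both the rationals and the irrationals have $\rho_*=0$. So this finite premeasure has no left extension, although it has exactly one extension to a measure. This corrects the assertion in [VB, Remark 7.7] that finite premeasures always have left extensions.

## References

* [D1] A. Dvurečenskij, *Representable effect algebras and observables*, arXiv:1311.3221.
* [D2] A. Dvurečenskij, *Quantum observables and effect algebras*, arXiv:1609.06691.
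* [DK] A. Dvurečenskij and M. Kuková, *Observables on quantum structures*, arXiv:1204.6460.
* [DL] A. Dvurečenskij and D. Lachman, *$n$-dimensional observables on $k$-perfect MV-algebras and $k$-perfect effect algebras. II*, arXiv:2011.05882.
* [F] D. H. Fremlin, *A direct proof of the Matthes–Wright integral extension theorem*, J. London Math. Soc. (2) 11 (1975), 276–284.
* [H] U. Haagerup, *Operator valued weights in von Neumann algebras I*, J. Funct. Anal. 32 (1979), 175–206.
* [J] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.
* [K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
* [KP] I. Kriz and A. Pultr, *Categorical geometry and integration without points*, arXiv:1101.3762.
* [L] G. Lehner, *Measure theory via locales*, arXiv:2510.08826.
* [R] B. Riečan, *On the extension of D-poset valued measures*, Czechoslovak Math. J. 48 (1998), 385–394.
* [RR] Z. Riečanová and I. Rosová, *On the extension of measures with values in partially ordered semigroups*, Math. Nachr. 106 (1982).
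* [Si] R. Sikorski, *Boolean Algebras*, 3rd ed., Springer, 1969.
* [Sm] B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978), 377–385.
* [T] A. Reggiolli Teixeira, *Measure theory in convergence spaces, Part I: Sion–Carathéodory extension in net convergence groups*, arXiv:2610.12797.
* [VB] R. Van Belle, *A categorical proof of the Carathéodory extension theorem*, arXiv:2210.01720.
* [Vo] P. Volauf, *On extension of maps with values in ordered spaces*, Math. Slovaca 30 (1980), 351–361.
* [W1] J. D. M. Wright, *The measure extension problem for vector lattices*, Ann. Inst. Fourier 21, no. 4 (1971), 65–85.
* [W2] J. D. M. Wright, *Measures with values in a partially ordered vector space*, Proc. London Math. Soc. (3) 25 (1972), 675–688.
* [Z] J. Zapletal, *Forcing Idealized*, Cambridge University Press, 2008.
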